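\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ct}{ct}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Positive radial product formulas]{Positive radial product formulas for the Opdam--Cherednik kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of R\"osler, the product of the Dunkl kernel with its mean over a sphere is an average of the kernel with respect to a probability measure. In this paper, such formulas are proven for the trigonometric counterpart of the Dunkl kernel, in every rank and for all non-negative multiplicities. In types $A$, $B$, $C$, $D$ and $BC$ the formula holds for all radii, with spheres replaced by the level sets of $\prod_i\cosh x_i$. We determine the exact support and the measure class of the representing measures. This part also sharpens R\"osler's theorem for every finite reflection group. For arbitrary crystallographic root systems and small radii, we obtain a formula with a Bessel factor of optimal index, uniformly in the base point, together with its analogue for the Heckman--Opdam polynomials.
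\end{abstract}

\maketitle

\section{Introduction}

Positive product formulas underlie the convolution structures of many families of special functions. For spherical functions they come from integration over a compact group, and the difficulty is to retain positivity when the parameters are deformed. For root systems, a basic result which covers all non-negative multiplicities is R\"osler's radial product formula for the Dunkl kernel \cite{R2}. In the present paper we sharpen this result and carry it over from the rational to the trigonometric theory.

We first describe the two settings. Let $R$ be a root system in a Euclidean space $\fa$ of dimension $N\ge1$, not necessarily reduced or spanning. Let $W$ be the group generated by its reflections $\sigma_\alpha$, let $R_+$ be a positive subsystem, and let $k\ge0$ be a multiplicity function. Roots with $k_\alpha=0$ play no role, and the others again form a root system. \emph{We therefore assume that $k>0$ on $R$}, allowing $R$ to be empty. Write $\alpha(x)=\langle\alpha,x\rangle$ and
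\[ \gamma=\sum_{\alpha\in R_+}k_\alpha,\qquad \lambda=\gamma+N/2-1,\qquad \rho=\sum_{\alpha\in R_+}k_\alpha\alpha .\]
In the \emph{rational} case put $\ct u=1/u$ and $w(x)=\prod_{\alpha\in R_+}|\alpha(x)|^{2k_\alpha}$. In the \emph{trigonometric} case, $R$ is crystallographic, $\ct u=\coth u$ and $w(x)=\prod_{\alpha\in R_+}|\sinh\alpha(x)|^{2k_\alpha}$. For $v\in\fa$ let
\[ D_v=\partial_v+\sum_{\alpha\in R_+}k_\alpha\,\alpha(v)\ct\alpha(x)\,(1-\sigma_\alpha). \]
These are the operators of Dunkl and of Heckman \cite{H}, respectively. Put $T_v=D_v$ in the rational case. In the trigonometric case put $T_v=D_v-\sum_{\alpha\in R_+}k_\alpha\alpha(v)\sigma_\alpha$; these are the Cherednik operators of $2R$ in the notation of \cite{O}. For $z\in\fa_\C$, the problem
\begin{equation}\label{eigen}
T_vG_z=\langle v,z\rangle G_z\quad(v\in\fa),\qquad G_z(0)=1
\end{equation}
has a unique analytic solution. It is the Dunkl kernel $E_k(\,\cdot\,,z)$ in the rational case and the Opdam--Cherednik kernel in the trigonometric case. Let $j_\lambda$ be the normalized Bessel function. The main theorem of \cite{R2} provides probability measures $\sigma^k_{x,t}$ with
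\begin{equation}\label{roesler}
E_k(x,iz)\,j_\lambda(t|z|)=\int E_k(y,iz)\,d\sigma^k_{x,t}(y)\qquad(z\in\fa),
\end{equation}
whose support is contained in the union of the closed balls of radius $t$ about the points of $Wx$.

Support questions for Dunkl-type means were pursued in \cite{GR,BS}. For the related measures which represent Dunkl's intertwining operator, the exact support and the measure class were recently found by Jiang, Jing, Liu and Wang \cite{JJLW}; see also \cite{Y}. In the trigonometric case, McSwiggen and Sahi \cite{MS} proved that the intertwining operator is positive. Product formulas are known there in rank one \cite{FK,AAS}. In higher rank, a positive product formula for the $W$-mean of $G_z$ was conjectured in \cite{RV}. It holds for symmetric spaces and for certain families of type $BC$ \cite{R3,V}. We know of no earlier analogue of \eqref{roesler} for general multiplicities in higher rank. The proof in \cite{R2} rests on an explicit heat kernel and on generalized spherical harmonics, and neither is available in the trigonometric case.

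Our main result, Theorem \ref{main}, concerns all rational cases and all trigonometric cases of classical type. Put $\psi(x)=|x|^2/2$ in the former and $\psi(x)=\sum_i\log\cosh x_i$ in the latter. Let $\Phi_r(z)$ be the weighted mean of $G_z$ over the hypersurface $\{\psi=r\}$. We prove that
\[ G_z(x)\,\Phi_r(z)=\int G_z\,d\sigma_{x,r}\qquad(x\in\fa,\ r>0,\ z\in\fa_\C) \]
with probability measures $\sigma_{x,r}$, and that
\[ \supp\sigma_{x,r}=\Bigl\{y:\ \min_{g\in W}\psi(y-gx)\le r\le\max_{g\in W}\psi(y-gx)\Bigr\}. \]
Unless $x$ is fixed by $W$, the measure $\sigma_{x,r}$ is equivalent to Lebesgue measure on this set.

The key is a closed first-order system for the generalized translates of $\prod_i\cosh^s x_i$, derived in Section \ref{S:trans}. It is linear in $s$, and along suitable curves it is the backward equation of a Markov chain on $Wx$. In the rational case this is the reflection chain of \cite{JJLW}, which is built on the ray equation of \cite{dJ1}. The idea of obtaining densities by varying the jump times also appears in \cite{JJLW}.

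Section \ref{S:general} treats arbitrary crystallographic root systems by a different method. We show that there are constants $c\ge0$ and $t_0>0$ such that
\[ G_{iz}(x)\,j_\lambda\bigl(t\sqrt{\langle z,z\rangle-c}\,\bigr)=\int G_{iz}\,d\widetilde\sigma_{x,t}\qquad(x\in\fa,\ 0<t\le t_0) \]
with positive measures $\widetilde\sigma_{x,t}$. The index is the same as in \eqref{roesler} and cannot be lowered. An analogous formula holds for the Heckman--Opdam polynomials on the torus. For the exceptional root systems our results thus remain incomplete in two respects. Large radii are reached only by raising the index, and we do not obtain a formula in which the second factor is a mean over a hypersurface.

\section{Preliminaries}

A point $x$ is \emph{regular} if $\alpha(x)\ne0$ for all $\alpha\in R$. A superscript on an operator indicates the variable in which it acts. The letter $C$ denotes constants which may change from one occurrence to the next.

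\subsection{Basic facts}

For the rational theory we refer to \cite{DX,dJ1}. The Dunkl operators commute and are homogeneous of degree $-1$ on polynomials. The kernel $E_k$ is entire and symmetric, with $E_k(gx,gz)=E_k(x,z)$ and $E_k(sx,z)=E_k(x,sz)$. Its Taylor coefficients with respect to $z$ span the polynomials in $x$.

In the trigonometric case, $G_z$ is holomorphic in a tube about $\fa$ which does not depend on $z$ \cite[Theorem 3.15]{O}, and $G_{-\rho}=1$. Let $P$ be the set of $\mu\in\fa$ with $\alpha(\mu)/|\alpha|^2\in\mathbb Z$ for all $\alpha\in R$. The span of the functions $e^{\langle\mu,\cdot\rangle}$, $\mu\in P$, has a basis of joint eigenfunctions of the $T_v$ with real eigenvalues. These are the non-symmetric Heckman--Opdam polynomials \cite[Section 2]{O}. (Directions orthogonal to $R$ only contribute exponential factors.) By \cite{S}, the sum of the $T_v^2$ over an orthonormal basis is the $W$-invariant operator
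\begin{equation}\label{laplace}
\cL=w^{-1}\operatorname{div}(w\nabla\,\cdot\,)-\sum_{\alpha\in R_+}\frac{k_\alpha|\alpha|^2}{\sinh^2\alpha(x)}(1-\sigma_\alpha)+|\rho|^2 .
\end{equation}

In both cases $gD_vg^{-1}=D_{gv}$ for $g\in W$. The functions $w/|\alpha|$ are locally integrable, and integration by parts gives
\begin{equation}\label{skew}
\int (D_vf)\,\varphi\,w\,dx=-\int f\,(D_v\varphi)\,w\,dx\qquad(f\in C^1(\fa),\ \varphi\in C^1_c(\fa)).
\end{equation}
We put $\Lambda=\sum_{\alpha\in R_+}k_\alpha(1-\sigma_\alpha)$. On $\C^W$ it acts as a positive semidefinite matrix.

\begin{lemma}\label{unique}
Let $f$ be continuous on $\fa$ and $C^1$ on the regular set, and suppose that $T_vf=\langle v,z\rangle f$ there for all $v$. Then $f=f(0)G_z$.
\end{lemma}

\begin{proof}
We argue as in \cite{dJ1}, assuming $f(0)=0$. For regular $x$, the vector $U(u)=(f(ugx))_{g\in W}$ satisfies $U'=-u^{-1}\Lambda U+B(u)U$ with $B$ bounded on $(0,1]$. Hence $e^{-Cu}|U(u)|^2$ is non-increasing. It tends to $0$ as $u\downarrow0$, so $U=0$.
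\end{proof}

\begin{lemma}\label{limit}
A compactly supported measure is determined by its integrals against the $G_z$. If $\mu_n$ are positive measures on a fixed compact set and $\int G_z\,d\mu_n$ converges for each $z$, then $\mu_n$ converges weakly.
\end{lemma}

\begin{proof}
By the facts above and the Stone--Weierstrass theorem, the span of the $G_z$ is dense in the continuous functions on any compact set. It contains $1$, so the masses of the $\mu_n$ are bounded.
\end{proof}

\subsection{Radial functions}

In Sections \ref{S:trans} and \ref{S:main} we consider the following two cases.
\begin{enumerate}
\item[(R)] The rational case, with $R$ arbitrary and $\psi(x)=|x|^2/2$.
\item[(C)] The trigonometric case, with $\fa$ a subspace of $\R^n$,
\[ R\subseteq\{\pm e_i,\ \pm2e_i,\ \pm e_i\pm e_j\ (i\neq j)\},\qquad \psi(x)=\sum_{i=1}^n\log\cosh x_i .\]
\end{enumerate}
Up to rescaling, (C) covers all root systems with components of types $A$, $B$, $C$, $D$, $BC$. In both cases $\psi$ is even, $W$-invariant and strictly convex, with minimum $\psi(0)=0$. Functions of the form $F\circ\psi$ will be called radial. We write
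\[ \psi_-(x,y)=\min_{g\in W}\psi(gx-y),\qquad \psi_+(x,y)=\max_{g\in W}\psi(gx-y). \]

For $r>0$, let $dS$ be the surface measure of $S_r=\{y\in\fa:\psi(y)=r\}$. Let $a(r)$ be the total mass of $w|\nabla\psi|^{-1}dS$, which is positive and continuous in $r$. We define
\[ d\omega_r=\frac{w\,dS}{a(r)|\nabla\psi|},\qquad \Phi_r(z)=\int_{S_r}G_z\,d\omega_r . \]
By the coarea formula, $w\,dy=\int_0^\infty \omega_r\,a(r)\,dr$. In case (R), one has $\Phi_r(iz)=j_\lambda(\sqrt{2r}\,|z|)$ for $z\in\fa$, cf.\ \cite{R2}.

\section{Positive translation of radial functions}\label{S:trans}

\subsection{A first-order system}

We begin by constructing the generalized translates of $e^{s\psi}$.

\begin{proposition}\label{system}
For each $s\in\C$ there is a real-analytic function $K_s$ on $\fa\times\fa$ with
\[ K_s(x,y)=K_s(y,x)=K_s(gx,gy)\quad(g\in W),\qquad K_s(0,y)=e^{s\psi(y)}, \]
which for all $v\in\fa$ satisfies
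\begin{equation}\label{KZ}
D_v^xK_s=-D_v^yK_s=s\,(\partial_v\psi)(x-y)K_s+\sum_{\alpha\in R_+}b_{\alpha,v}(x-y)\,(1-\sigma_\alpha^y)K_s .
\end{equation}
Here $b_{\alpha,v}=0$ in case {\rm(R)}, and $b_{\alpha,v}(x)=k_\alpha\sum_i|\alpha_i|v_i\tanh x_i$ in case {\rm(C)}.
\end{proposition}

\begin{proof}
In case (R), take $K_s(x,y)=e^{s\psi(x)+s\psi(y)}E_k(x,-sy)$. In case (C), it suffices to treat $\fa=\R^n$ and then to restrict.

The coordinates $\xi_i=\tanh x_i$ and $\eta_i=\tanh y_i$ are compatible with the action of $W$. Let $\cT_i$ be the \emph{rational} Dunkl operators of $(R,k)$ in the variable $\xi$, and put
\[ \Lambda_i=\sum_{\alpha\in R_+}k_\alpha|\alpha_i|(1-\sigma_\alpha),\qquad B_i=\xi_i(\xi_i\cT_i-\Lambda_i-s). \]
For each of the three kinds of roots, the addition theorem for $\coth$ gives
\[ \alpha_i\coth\alpha(x)=(1-\xi_i^2)\,\frac{\alpha_i}{\alpha(\xi)}+|\alpha_i|\,\xi_i. \]
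Therefore
\begin{equation}\label{gauge}
e^{-s\psi}D_{e_i}e^{s\psi}=(1-\xi_i^2)\cT_i+\xi_i(s+\Lambda_i)=\cT_i-B_i .
\end{equation}
In particular, the $B_i$ transform under $W$ like the $\cT_i$. They are homogeneous of degree $1$ on polynomials.

The $B_i$ also commute. Indeed, in the coordinates $\zeta_j=1/\xi_j$ we have $\xi_i^2\partial_{\xi_i}=-\partial_{\zeta_i}$. The coefficient $\xi_i^2\alpha_i/\alpha(\xi)-|\alpha_i|\xi_i$ vanishes for the roots $\pm e_j$ and equals $-\alpha_i/\alpha(\zeta)$ for all other roots. Thus $-B_i=\cT_i'+s/\zeta_i$, where $\cT'_i$ are the Dunkl operators in $\zeta$ with the multiplicity of the roots $\pm e_j$ replaced by $0$. These are the conjugates of the commuting operators $\cT_i'$ by the invariant function $|\zeta_1\cdots\zeta_n|^s$.

Let $E^{(m)}$ be the component of bidegree $(m,m)$ of $E_k$. Substituting the $B_i$ for its second argument, we define
\[ \cF_m(\xi,\eta)=E^{(m)}(\xi,B^\eta)\,1 .\]
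This polynomial has bidegree $(m,m)$, is invariant under the diagonal action of $W$, and satisfies $\cT_i^\xi\cF_{m+1}=B_i^\eta\cF_m$. Note that on diagonally invariant functions, a reflection acts in the same way in either variable.

We claim that $\cF_m$ and all $\xi_i\cT^\xi_i\cF_m$ are symmetric in $\xi$ and $\eta$. This is clear for $m=0$. If it holds for $m$, then $\eta_i\cT_i^\eta\cF_m=\xi_i\cT_i^\xi\cF_m$, and so
\begin{equation}\label{rec}
\cT_i^\xi\cF_{m+1}=\eta_i(\xi_i\cT_i^\xi-\Lambda_i-s)\cF_m .
\end{equation}
Hence $\xi_i\cT_i^\xi\cF_{m+1}$ is symmetric. So is the sum over $i$, which equals $(m+1+\Lambda)\cF_{m+1}$. As $m+1+\Lambda$ is injective, $\cF_{m+1}$ is symmetric. This proves the claim, and with it \eqref{rec} for all $m$.

The formal series $\cF=\sum_m\cF_m$ thus satisfies
\begin{equation}\label{formal}
(1-\xi_i\eta_i)\,\cT_i^\xi\cF=-\eta_i(s+\Lambda_i)\cF ,
\end{equation}
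and consequently
\begin{equation}\label{euler}
\Bigl(\sum_i\xi_i\partial_{\xi_i}+\Lambda\Bigr)\cF=-\sum_i\frac{\xi_i\eta_i}{1-\xi_i\eta_i}(s+\Lambda_i)\cF .
\end{equation}
Let $\xi,\eta\in\C^n$ have coordinates of modulus at most $\varrho<1$, and let $a_m$ be the Euclidean norm of $(\cF_m(g\xi,\eta))_{g\in W}$. By \eqref{euler}, $m\,a_m\le C\sum_{l<m}\varrho^{2(m-l)}a_l$. Induction gives $a_m\le a_0\varrho^{2m}(C)_m/m!$, where $(C)_m$ is the rising factorial. So $\cF$ is holomorphic on the unit polydisc.

Finally, put $K_s(x,y)=e^{s\psi(x)+s\psi(y)}\cF(\xi,\eta)$. By \eqref{gauge} and \eqref{formal},
\[ D^x_{e_i}K_s=\Bigl(\xi_i-\frac{(1-\xi_i^2)\eta_i}{1-\xi_i\eta_i}\Bigr)(s+\Lambda_i)K_s=\tanh(x_i-y_i)\,(s+\Lambda_i)K_s .\]
Together with the symmetry of $K_s$, this is \eqref{KZ}.
\end{proof}

In type $A$, the series $\cF$ is closely related to the non-symmetric Jack series of Baker and Forrester \cite{BF}. In type $BC$, the spherical transform of $e^{s\psi}$ and the corresponding $W$-invariant Berezin kernel were studied by Zhang \cite{Z}.

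\subsection{Positivity}

Fix $x,y\in\fa$, and let $p\in Wx$ and $0\le u\le1$. In case (C), write $z_i=\tanh p_i\tanh y_i$ and $f_p(u)=\cF(u\tanh p,\tanh y)$, with $\tanh$ taken coordinatewise. Put
\[ \beta_p(u)=\sum_i\frac{z_i}{1-uz_i},\qquad q_\alpha(p,u)=k_\alpha\Bigl(1+\sum_i|\alpha_i|\frac{uz_i}{1-uz_i}\Bigr). \]
In case (R), put $f_p(u)=E_k(up,-sy)$, $\beta_p(u)=\langle p,y\rangle$ and $q_\alpha(p,u)=k_\alpha$. By \eqref{euler} and \eqref{eigen}, respectively,
\begin{equation}\label{ode}
f_p'(u)=-s\beta_p(u)f_p(u)+\frac1u\sum_{\alpha\in R_+}q_\alpha(p,u)\bigl(f_{\sigma_\alpha p}(u)-f_p(u)\bigr),\qquad f_p(0)=1 .
\end{equation}
The decisive point is that $q_\alpha$ does not depend on $s$ and is \emph{positive}. In case (C) this holds because $\sum_i|\alpha_i|\le2$ and $z/(1-z)>-1/2$ for $-1<z<1$. We also note that
\begin{equation}\label{intbeta}
\int_0^1\beta_p(u)\,du=\psi(p)+\psi(y)-\psi(p-y).
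\end{equation}

\begin{lemma}\label{sign}
We have $\beta_p(u)-\beta_{\sigma_\alpha p}(u)=\alpha(p)\alpha(y)\,\chi$, where $\chi$ lies between two positive constants as long as $x$ and $y$ stay in a compact set.
\end{lemma}

\begin{proof}
In case (R), $\chi=2/|\alpha|^2$. In case (C), $\beta_p(u)=\sum_i\phi(p_i,y_i)$, where $\phi(a,b)=z/(1-uz)$ with $z=\tanh a\tanh b$. We have $\phi(-a,-b)=\phi(a,b)$ and
\[ \phi_{ab}=\frac{1+uz}{(1-uz)^3\cosh^2a\,\cosh^2b}>0 .\]
The difference in question equals $\int_{\pm p_j}^{p_i}\int_{\pm y_j}^{y_i}\phi_{ab}$ for $\alpha=e_i\mp e_j$. It equals $\frac12\int_{-p_i}^{p_i}\int_{-y_i}^{y_i}\phi_{ab}$ for $\alpha=e_i$ and $\alpha=2e_i$.
\end{proof}

Let $(X_u)_{0<u\le1}$ be the Markov chain on $Wx$ which starts at $X_1=x$, runs in the direction of decreasing $u$, and jumps from $p$ to $\sigma_\alpha p$ at rate $q_\alpha(p,u)/u$. Let $\nu_{x,y}$ be the distribution of
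\[ \Theta=\psi(x)+\psi(y)-\int_0^1\beta_{X_u}(u)\,du .\]

\begin{proposition}\label{positive}
For all $s\in\C$ we have $K_s(x,y)=\int e^{sr}\,d\nu_{x,y}(r)$. The probability measure $\nu_{x,y}$ is supported in $[\psi_-(x,y),\psi_+(x,y)]$ and depends weakly continuously on $(x,y)$.
\end{proposition}

\begin{proof}
By \eqref{ode} and the Feynman--Kac formula for finite Markov chains,
\[ f_x(1)=\mathbb E\Bigl[\exp\Bigl(-s\int_\varepsilon^1\beta_{X_u}(u)\,du\Bigr)f_{X_\varepsilon}(\varepsilon)\Bigr]\qquad(0<\varepsilon<1). \]
Letting $\varepsilon\downarrow0$ gives the formula. Weak continuity follows from the continuity of $K_s$ for imaginary $s$.

Choose a closed chamber containing $y$. Let $x^+$ and $x^-$ be the points of $Wx$ in this chamber and in its negative. Each $p\in Wx$ can be moved to $x^+$ by successive reflections with $\alpha(p)\alpha(y)\le0$, and to $x^-$ by reflections with $\alpha(p)\alpha(y)\ge0$. Lemma \ref{sign} therefore gives $\beta_{x^-}\le\beta_p\le\beta_{x^+}$. By \eqref{intbeta}, $\psi(x^+-y)\le\Theta\le\psi(x^--y)$.
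\end{proof}

For $F\in C(\R)$, we define the generalized translate of $F\circ\psi$ by
\[ K_F(x,y)=\int F\,d\nu_{x,y}. \]
This kernel is continuous, symmetric and diagonally $W$-invariant, with $K_F(0,y)=F(\psi(y))$. It is non-negative if $F$ is. In case (R) it is the radial translation of \cite{R2}, up to the sign of $y$.

For $F\in C^1(\R)$, put
\[ L_vF(x,y)=(\partial_v\psi)(x-y)K_{F'}(x,y)+\sum_{\alpha\in R_+}b_{\alpha,v}(x-y)(1-\sigma^y_\alpha)K_F(x,y). \]
Linear combinations of the functions $e^{sr}$ are dense in $C^1$ on compact intervals. Hence \eqref{KZ} and \eqref{skew} show that $K_F$ is $C^1$ in $x$ on the regular set, that $D_v^xK_F=L_vF$ there, and that
\begin{equation}\label{weak}
\int K_F(x,y)\,D_v\varphi(y)\,w(y)\,dy=\int L_vF(x,y)\,\varphi(y)\,w(y)\,dy
\end{equation}
for all $x\in\fa$ and $\varphi\in C_c^1(\fa)$.

\begin{proposition}\label{integrated}
For $F\in C_c^1(\R)$, $x\in\fa$ and $z\in\fa_\C$,
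\[ \int K_F(x,y)\,G_z(y)\,w(y)\,dy=G_z(x)\int_0^\infty F(r)\,\Phi_r(z)\,a(r)\,dr .\]
\end{proposition}

\begin{proof}
Put $A\varphi(x)=\int K_F(x,y)\varphi(y)w(y)\,dy$. By Proposition \ref{positive}, $K_F(x,\cdot)$ has compact support, locally uniformly in $x$. So for $\varphi\in C^1(\fa)$, the function $A\varphi$ is continuous, and it is $C^1$ on the regular set. There \eqref{weak} gives $D_vA\varphi=AD_v\varphi$. As $A$ commutes with $W$, also $T_vA\varphi=AT_v\varphi$. Lemma \ref{unique} now yields $AG_z=AG_z(0)\,G_z$, which is the assertion.
\end{proof}

\section{A positive radial product formula}\label{S:main}

\subsection{Statement of the main result}

\begin{theorem}\label{main}
In cases {\rm(R)} and {\rm(C)}, for each $x\in\fa$ and $r>0$ there is a unique compactly supported probability measure $\sigma_{x,r}$ on $\fa$ such that
\begin{equation}\label{product}
G_z(x)\,\Phi_r(z)=\int_\fa G_z(y)\,d\sigma_{x,r}(y)\quad\text{for all }z\in\fa_\C .
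\end{equation}
It has the following properties.
\begin{enumerate}
\item[(1)] Its support is exactly $\Sigma_{x,r}=\{y\in\fa:\psi_-(x,y)\le r\le\psi_+(x,y)\}$.
\item[(2)] If $x$ is fixed by $W$, then $\sigma_{x,r}$ is the translate of $\omega_r$ by $x$. For every other $x$, the measure $\sigma_{x,r}$ and Lebesgue measure on $\Sigma_{x,r}$ are mutually absolutely continuous.
\item[(3)] The map $(x,r)\mapsto\sigma_{x,r}$ is weakly continuous, and $\sigma_{gx,r}$ is the image of $\sigma_{x,r}$ under $g\in W$.
\end{enumerate}
\end{theorem}

\begin{remarks}
1. In case (R) with $r=t^2/2$, formula \eqref{product} is \eqref{roesler}. Thus the support of R\"osler's measure is
\[ \bigcup_{g\in W}\{y:|y-gx|\le t\}\ \setminus\ \bigcap_{g\in W}\{y:|y-gx|<t\}. \]
For almost every $t$, this could also be deduced from \cite{JJLW} and the radial translation formula of \cite{R2}. The theorem covers every $t$.

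2. Averaging over $W$ gives a positive formula \eqref{product} for the Heckman--Opdam hypergeometric function. So in the classical types, the product formula conjectured in \cite{RV} holds once one factor is averaged over $S_r$. For $BC_1$, the set $S_r$ is a single orbit, and one recovers the positivity of the product formula for Jacobi functions \cite{FK}.

3. Let $0\le F\in C_c^1(\R)$. Proposition \ref{integrated} with $G_z=1$ and Schur's test show that the operator with kernel $K_F$ has norm at most $\|F\circ\psi\|_{L^1(w)}$ on $L^p(w)$ for $1\le p\le\infty$.
\end{remarks}

\subsection{The distribution of $\Theta$}

We write $|A|$ for the Lebesgue measure of a Borel set $A\subseteq\R$.

\begin{lemma}\label{law}
Suppose that $x$ is not fixed by $W$.
\begin{enumerate}
\item[(1)] Let $Q\subset\fa$ be compact and $d>0$. There is $C$ such that
\[ \nu_{x,y}(A)\le C\,|A|\sum_{\alpha\in R_+}|\alpha(y)|^{-1} \]
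for all regular $y\in Q$ and all $A$ at distance at least $d$ from $\psi(x-y)$.
\item[(2)] For regular $y$, the measure $\nu_{x,y}$ has no atoms.
\item[(3)] Let $y_0$ be regular with $\psi_-(x,y_0)<r<\psi_+(x,y_0)$. There is $\delta>0$ such that $\nu_{x,y}(A)\ge\delta|A|$ whenever $|y-y_0|<\delta$ and $A\subseteq[r-\delta,r+\delta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ vary in a compact set and fix $\varepsilon\in(0,1)$. Consider a sequence $x=p_0,p_1,\dots,p_m$ in which consecutive points are distinct and differ by a reflection. The probability that the chain makes exactly these jumps in $[\varepsilon,1]$, at times $1>u_1>\dots>u_m>\varepsilon$, has a density in $\mathbf u=(u_1,\dots,u_m)$. This density lies between $C_\varepsilon^{-m-1}$ and $C_\varepsilon^m$. On this event,
\[ \Theta=\theta(y,\mathbf u)+Z,\qquad Z=\int_0^\varepsilon(\beta_{p_m}-\beta_{X_u})(u)\,du , \]
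where $\theta(y,\mathbf u)$ is the value of $\Theta$ for the path which stays at $p_m$ after $u_m$. We have $|Z|\le C_0\varepsilon$ with $C_0$ independent of $\varepsilon$. By the Markov property, the conditional distribution of $Z$ does not depend on $\mathbf u$. For $m\ge1$,
\[ \partial\theta/\partial u_1=\beta_{p_0}(u_1)-\beta_{p_1}(u_1). \]
By Lemma \ref{sign}, this derivative is bounded, has constant sign, and has modulus at least $C^{-1}\min_\alpha|\alpha(y)|$.

Let $\Omega_\varepsilon$ be the event that there is a jump in $[\varepsilon,1]$. Integrating over $u_1$ first and summing over all sequences, we obtain
\[ \mathbb P(\{\Theta\in A\}\cap\Omega_\varepsilon)\le\frac{C|A|}{\min_\alpha|\alpha(y)|}\sum_{m\ge1}\frac{(C_\varepsilon|W|)^m}{(m-1)!}. \]
Outside $\Omega_\varepsilon$ we have $|\Theta-\psi(x-y)|\le C_0\varepsilon$. Choosing $C_0\varepsilon<d$ proves (1). The rate of leaving $x$ is not integrable at $u=0$, so $\mathbb P(\Omega_\varepsilon)\to1$ as $\varepsilon\downarrow0$. This proves (2).

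For (3), choose a sequence which visits all of $Wx$. By \eqref{intbeta}, the values of $\theta(y_0,\cdot)$ at the vertices of the simplex $1\ge u_1\ge\dots\ge u_m\ge0$ are the numbers $\psi(p_j-y_0)$. Hence $\theta(y_0,\mathbf u^0)=r$ at some interior point $\mathbf u^0$.

Let $u_1$ run through a small fixed interval about $u_1^0$. There is $d>0$ such that $\theta$ then covers $[r-2d,r+2d]$, for all $(y,u_2,\dots,u_m)$ close to $(y_0,u_2^0,\dots,u_m^0)$. Choose $\varepsilon$ below all these jump times and with $C_0\varepsilon\le d$. Let $A\subseteq[r-d,r+d]$. For every value of $Z$, the set of $u_1$ with $\theta+Z\in A$ has measure at least $|A|/C$. The lower bound on the density of $\mathbf u$ gives (3).
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $0\le F_j\in C_c^1(0,\infty)$ with $\int F_j\,a=1$ and with supports shrinking to $r$. By Propositions \ref{positive} and \ref{integrated},
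\begin{equation}\label{approx}
K_{F_j}(x,y)\,w(y)\,dy
\end{equation}
are probability measures on a fixed compact set, and their integrals against $G_z$ tend to $G_z(x)\Phi_r(z)$. By Lemma \ref{limit}, they converge weakly to the unique measure $\sigma_{x,r}$ satisfying \eqref{product}. Its support is contained in $\Sigma_{x,r}$. Part (3) follows from Lemma \ref{limit} and the invariance of $K_{F_j}$.

If $x$ is fixed by $W$, then $K_{F_j}(x,y)=F_j(\psi(y-x))$ and $w(y)=w(y-x)$, which settles this case. From now on let $x$ not be fixed by $W$, and put $S=x+S_r$.

\emph{Absolute continuity.} On a compact set disjoint from $S$, Lemma \ref{law}(1) bounds the densities \eqref{approx}, for large $j$, by the integrable function $C\sum_\alpha w/|\alpha|$. So $\sigma_{x,r}$ is absolutely continuous off $S$.

To prove $\sigma_{x,r}(S)=0$, put $\widetilde F_j(u)=\int_u^\infty F_j$. The functions $K_{\widetilde F_j}(x,\cdot)$ are uniformly bounded. By Lemma \ref{law}(2), they converge on the regular set to
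\[ h(y)=a(r)^{-1}\nu_{x,y}\bigl((-\infty,r]\bigr), \]
and $h$ is continuous there. Since $w$ vanishes at the other points, $hw$ is continuous on $\fa$. Inserting $\widetilde F_j$ in \eqref{weak} and passing to the limit gives
\begin{equation}\label{div}
\int(\partial_v\psi)(x-y)\,\varphi(y)\,d\sigma_{x,r}(y)=-\int hw\,\partial_v\varphi\,dy+\int h_v\,\varphi\,dy
\end{equation}
for $\varphi\in C^1_c(\fa)$. Here $h_v$ collects the reflection terms and is locally integrable.

Choose $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and put
\[ \varphi_\varepsilon(y)=(\partial_v\psi)(x-y)\,\chi\bigl((\psi(x-y)-r)/\varepsilon\bigr). \]
As $\varepsilon\downarrow0$, these functions tend to $0$ boundedly off $S$. Their gradients stay bounded in $L^1$, because $\nabla\psi\ne0$ on $S_r$. Approximating $hw$ uniformly by smooth functions and integrating by parts, we see that the right side of \eqref{div} tends to $0$. Thus $\int_S(\partial_v\psi)(x-y)^2\,d\sigma_{x,r}(y)=0$ for all $v$, and so $\sigma_{x,r}(S)=0$.

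\emph{Lower bound.} Let $\Sigma'$ be the open set of regular $y$ with $\psi_-(x,y)<r<\psi_+(x,y)$. It has full Lebesgue measure in $\Sigma_{x,r}$. By Lemma \ref{law}(3), each point of $\Sigma'$ has a neighborhood on which the densities \eqref{approx} have a common positive lower bound for large $j$. This completes the proof of (2).

\emph{Support.} It remains to see that $\Sigma'$ is dense in $\Sigma_{x,r}$. For $y\in\Sigma_{x,r}$, there are distinct $p,p'\in Wx$ with $\psi(y-p)\le r\le\psi(y-p')$. If both are equalities, then $y-p$ and $y-p'$ are distinct points of $S_r$, and by strict convexity they have different outer unit normals. So in every case an arbitrarily small displacement of $y$ makes both inequalities strict. A further one makes $y$ regular.
\end{proof}

\section{Arbitrary root systems}\label{S:general}

\subsection{Statement of the results}

We now consider the trigonometric case for an arbitrary crystallographic root system.

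\begin{theorem}\label{general}
There are $c\ge0$ and $t_0>0$ with the following property. For all $x\in\fa$ and $0<t\le t_0$ there is a unique positive measure $\widetilde\sigma_{x,t}$, supported in $\bigcup_{g\in W}\{y:|y-gx|\le t\}$, such that
\begin{equation}\label{bessel}
G_{iz}(x)\,j_\lambda\bigl(t\sqrt{\langle z,z\rangle-c}\,\bigr)=\int_\fa G_{iz}\,d\widetilde\sigma_{x,t}\quad\text{for all }z\in\fa_\C .
\end{equation}
This statement becomes false if $\lambda$ is replaced by any $\lambda'\in(-1,\lambda)$.
\end{theorem}

Taking $iz=-\rho$ gives the total mass, so the measures can be normalized independently of $x$. Since $G_{z/\varepsilon}(\varepsilon x)\to E_k(x,z)$ locally uniformly as $\varepsilon\to0$ \cite{dJ2}, formula \eqref{bessel} contracts to \eqref{roesler} for every $t>0$.

\begin{corollary}\label{large}
For each integer $m\ge1$, a formula \eqref{bessel} with positive measures and the same support condition holds for $0<t\le\sqrt m\,t_0$ if the index is raised to $m(\lambda+1)-1$.
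\end{corollary}

\begin{theorem}\label{compact}
Suppose that $R$ spans $\fa$. There are $c\ge0$ and $t_0>0$ such that for all $x\in\fa$ and $0<t\le t_0$ there is a positive measure $\sigma'_{x,t}$, supported in $\bigcup_{g\in W}\{y:|y-gx|\le t\}$, with
\[ E(ix)\,j_\lambda\bigl(t\sqrt{|z|^2-c}\,\bigr)=\int_\fa E(iy)\,d\sigma'_{x,t}(y) \]
for every non-symmetric Heckman--Opdam polynomial $E$. Here $z\in\fa$ is defined by $T_vE=\langle v,z\rangle E$.
\end{theorem}

The proofs follow the pattern of the Hadamard--Riesz construction for the wave equation. We use the functions
\[ \cR_a(r,\zeta)=\sum_{n\ge0}\frac{r^{a+n}(\zeta/2)^n}{\Gamma(a+n+1)\,n!}=\frac{r^a}{\Gamma(a+1)}\,j_a\bigl(\sqrt{-2r\zeta}\,\bigr)\qquad(a>-1), \]
whose Laplace transforms are
\begin{equation}\label{LT}
\int_0^\infty e^{-r/\tau}\,\cR_a(r,\zeta)\,dr=\tau^{a+1}e^{\tau\zeta/2}\qquad(\tau>0).
\end{equation}
Let $I^a$ denote convolution in $r$ with $r_+^{a-1}/\Gamma(a)$, with $I^0$ the identity and $I=I^1$. It multiplies Laplace transforms by $\tau^a$. We shall expand $\cR_\lambda(r,\cL)$ in a Dyson series about a rational Dunkl Laplacian, and dominate the error terms by the leading ones.

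\subsection{Perturbations of the Dunkl Laplacian}

Let $R_0\subseteq R$ be a root subsystem with reflection group $W_0$. In this subsection, $\cT_1,\dots,\cT_N$, $w_0$, $\lambda_0$, $K_s$ and $\nu_{x,y}$ are the objects of the \emph{rational} theory for $(R_0,k|_{R_0})$, in orthonormal coordinates. Note that $\lambda_0\le\lambda$. The Dunkl Laplacian $\Delta_0=\sum_i\cT_i^2$ satisfies $[\Delta_0,x_i]=2\cT_i$ and
\[ \Delta_0=L_0-\sum_{\alpha\in R_0\cap R_+}\frac{k_\alpha|\alpha|^2}{\alpha(x)^2}(1-\sigma_\alpha),\qquad L_0=w_0^{-1}\operatorname{div}(w_0\nabla\,\cdot\,). \]
By \cite{R1}, there is $c_0>0$ such that $p_\tau=c_0\tau^{-\lambda_0-1}K_{-1/\tau}$ satisfies
\[ e^{\tau\Delta_0/2}q(x)=\int p_\tau(x,y)\,q(y)\,w_0(y)\,dy\quad\text{for all polynomials }q. \]

A \emph{letter} is either the identity or a reflection of $W$. It is \emph{near} if it lies in $W_0$, and \emph{far} otherwise. Let $M\ge1$. For each letter $b$, let $V_b$ be holomorphic on the complex ball $|x|<1/M$ and real at real points. We assume:
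\begin{enumerate}
\item[(a)] For near $b$, $|V_b|\le M$.
\item[(b)] For far $b$, the number $\kappa_b=V_b(0)$ lies in $(0,M]$, and $|V_b|\le M\kappa_b$. Moreover, $\kappa_b$ is invariant under conjugation of $b$ by $W_0$.
\end{enumerate}
On families $U=(U_g)_{g\in W}$ of holomorphic functions on this ball, define
\[ (HU)_g=\Delta_0U_g+\sum_bV_b\,U_{gb}. \]
We call $U$ \emph{equivariant} if $U_{gg_0}(y)=U_g(g_0y)$ for all $g\in W$ and $g_0\in W_0$.

\begin{proposition}\label{local}
There are $\delta\in(0,1/(4M))$ and $C_1>0$, depending only on $\fa,R,k$ and $M$, with the following property. For each $x\in\fa$ with $|x|\le\delta$ there are finite real measures $\mu\ge0$ and $\Pi_g$, $g\in W$, on
\[ Y=\Bigl\{(y,r)\in\fa\times\R:\ \min_{g\in W_0}\tfrac12|x-gy|^2\le r\le\delta^2\Bigr\} \]
such that $\Pi_1\ge\frac12\mu-C_1I\mu$, such that $\Pi_g\ge0$ for $g\ne1$, and such that
\begin{equation}\label{represent}
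\int_0^{\delta^2}F(r)\,\bigl(\cR_\lambda(r,H)U\bigr)_1(x)\,dr=\sum_{g\in W}\int_YF(r)\,U_g(y)\,d\Pi_g(y,r)
\end{equation}
for all continuous $F$ and all equivariant $U$.
\end{proposition}

\begin{proof}
The constants $C$ below depend only on $\fa,R,k,M$, and $\delta$ is taken small in terms of them. Inequalities between measures are meant on $r\le\delta^2$. Note that $|y|\le3\delta$ on $Y$.

\emph{Step 1: the reference measures.} For $g\in W_0$ put
\[ d\mu_g(y,r)=c_0\,w_0(y)\,dy\;d(I^{\lambda-\lambda_0}\nu_{x,gy})(r),\qquad \mu=\mu_1,\qquad \mu^*=\mu+\delta^{-2}I\mu . \]
The Laplace transform of $\mu_g$ in $r$ is $\tau^{\lambda+1}p_\tau(x,gy)w_0(y)\,dy$. The part of $\mu_g$ with $r\le\delta^2$ is carried by $Y$.

In case (R), equation \eqref{ode} at $u=1$ reads $s\,\partial_sK_s=\frac s2|x-y|^2K_s-\Lambda K_s$. Putting $s=-1/\tau$ and inverting the Laplace transform gives
\[ \sum_{\alpha\in R_0\cap R_+}k_\alpha\,(I\nu_{x,\sigma_\alpha y}-I\nu_{x,y})=\bigl(\tfrac12|x-y|^2-r\bigr)\nu_{x,y}. \]
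As all $\nu_{x,y}$ are positive, it follows that $I\mu_{\sigma_\alpha g}\le C(I+\delta^2)\mu_g$ for $\alpha\in R_0$.

Let $\ell(g)\le|W|$ be the least number of reflections of $W_0$ with product $g$. For $j\ge\ell=\ell(g)$, iteration gives $I^j\mu_g\le C^\ell(I+\delta^2)^\ell I^{j-\ell}\mu$. Also $I^i\mu\le\delta^{2i-2}I\mu/(i-1)!$ for $i\ge1$. Together these yield
\begin{equation}\label{dom}
I^j\mu_g\le\frac{(C\delta^2)^j}{j!}\,\mu^*\qquad\text{whenever }j\ge\ell(g).
\end{equation}

\emph{Step 2: polynomial insertions.} For a polynomial $a(x,y)$, let $\|a\|$ be the maximum of $|a|$ over complex $x,y$ with $|x|,|y|\le1$. If $a$ is homogeneous of degree at most $n$, Cauchy's estimate bounds its first derivatives by $Cn\|a\|$. The same bound then holds for its divided differences.

Put $X_{s,i}=x_i+\tau s\cT_i$ for $0\le s\le1$. By \eqref{KZ}, $\tau\cT_i^xp_\tau=(y_i-x_i)p_\tau$. Hence
\begin{align*}
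X_{s,i}\bigl[a\,p_\tau(x,gy)\bigr]={}&\Bigl(\bigl((1-s)x_i+s(gy)_i\bigr)a+\tau s\,\partial_{x_i}a\Bigr)p_\tau(x,gy)\\
&+\tau s\sum_{\alpha\in R_0\cap R_+}k_\alpha\alpha_i\,\frac{a-\sigma_\alpha^xa}{\alpha(x)}\,p_\tau(x,\sigma_\alpha gy).
\end{align*}
So if $A$ is a product of $n$ operators $X_{s,i}$, with arbitrary values of $s$ and $i$, then
\begin{equation}\label{insert}
A^xp_\tau(x,y)=\sum_{j\le n/2}\ \sum_{\ell(g)\le j}\tau^ja_{j,g}(x,y)\,p_\tau(x,gy),\qquad \sum_g\|a_{j,g}\|\le\binom nj(Cn)^j,
\end{equation}
with real homogeneous polynomials $a_{j,g}$ of degree $n-2j$.

\emph{Step 3: the Dyson series.} Expand the powers of $H$ in $(\cR_\lambda(r,H)U)_1(x)$, and expand all $V_b$ and $U_g$ in Taylor series. Fix a word $(b_1,\dots,b_m)$, a monomial $q_i$ of each $V_{b_i}$, and a monomial $q$ of $U_{b_1\cdots b_m}$. Apart from the product of the Taylor coefficients, these data contribute the finite sum
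\begin{equation}\label{term}
\sum_{j_0,\dots,j_m}\frac{2^{-m-j}\,r^{\lambda+m+j}}{\Gamma(\lambda+m+j+1)\,(m+j)!}\;\Delta_0^{j_0}q_1\Delta_0^{j_1}\cdots q_m\Delta_0^{j_m}q\,(x),\qquad j=\sum_ij_i .
\end{equation}
Let $n'$ be the degree of $q_1\cdots q_mq$. For given $j\le n'/2$ there are $\binom{m+j}j$ terms, and in each the last factor is at most $(Cn')^{2j}\delta^{n'-2j}$ in modulus. Since $\Gamma(\lambda+m+j+1)\ge C^{-1}2^{-m-j}j!$, the moduli of the terms add up to at most
\[ Cr^\lambda\,\frac{\delta^{2m+n'}}{m!}\sum_j\frac{(Cn')^{2j}}{j!^2}\le Cr^\lambda\,\frac{\delta^{2m}}{m!}\,(C\delta)^{n'} . \]
By Cauchy's estimate for the Taylor coefficients, the whole expansion converges absolutely for small $\delta$. It may therefore be rearranged and integrated termwise.

By Dirichlet's integral, the Laplace transform of \eqref{term} is
\[ 2^{-m}\tau^{\lambda+1+m}\int_{0<s_1<\dots<s_m<1}e^{\tau s_1\Delta_0/2}q_1e^{\tau(s_2-s_1)\Delta_0/2}\cdots q_me^{\tau(1-s_m)\Delta_0/2}q\,(x)\,ds . \]
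On polynomials we have $e^{\tau s\Delta_0/2}x_i=X_{s,i}\,e^{\tau s\Delta_0/2}$. The integrand thus equals $Ae^{\tau\Delta_0/2}q(x)$, where $A=q_1(X_{s_1})\cdots q_m(X_{s_m})$ has $n=\deg(q_1\cdots q_m)$ factors. With the polynomials from \eqref{insert}, put
\[ \pi=m!\int_{0<s_1<\dots<s_m<1}\ \sum_{j,g}a_{j,g}(x,y)\,I^{m+j}\mu_g\;ds . \]
This measure does not depend on $q$. By the injectivity of the Laplace transform, \eqref{term} is the density of the $r$-marginal of $q(y)\,\pi/(2^mm!)$. Summation over $q$ replaces $q$ by $U_{b_1\cdots b_m}$.

\emph{Step 4: collecting terms.} Suppose that the word has $f$ far letters and $l$ near letters. Moving the near letters to the right, we write
\[ b_1\cdots b_m=b_1'\cdots b_f'\,g_0,\qquad g_0\in W_0,\quad \ell(g_0)\le l . \]
The $b_i'$ are $W_0$-conjugates of the far letters, so they have the same weights $\kappa$. By equivariance, we may replace $U_{b_1\cdots b_m}$ by $U_{b_1'\cdots b'_f}$ if we replace $\pi$ by its image $\pi'$ under $y\mapsto g_0y$. The image of $\mu_g$ is $\mu_{gg_0^{-1}}$, and $\ell(gg_0^{-1})\le j+l$. Hence \eqref{dom} and \eqref{insert} give
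\[ |\pi'|\le\sum_{j\le n/2}\binom nj(Cn)^j(3\delta)^{n-2j}\frac{(C\delta^2)^{j+l}}{j!}\,I^f\mu^*\le(C\delta)^n(C\delta^2)^l\,I^f\mu^* . \]
For $n=l=0$ we have exactly $\pi'=I^f\mu$.

Fix a word $\mathbf b=(b_1',\dots,b_f')$ of far letters, and let $\kappa_{\mathbf b}$ be the product of its weights. Let $\pi_{\mathbf b}$ be the sum of all measures $\pi'/(2^mm!)$ which lead to $\mathbf b$, each multiplied by the Taylor coefficients of its $q_1,\dots,q_m$. There are at most $\binom{f+l}l|W|^l$ words with $l$ near letters which lead to $\mathbf b$. The moduli of the Taylor coefficients of $V_b$, weighted with $(C\delta)^{\deg}$, add up to at most $\kappa_b(1+C\delta)$ for far $b$ and to at most $C$ for near $b$. It follows that
\begin{equation}\label{chain}
\pi_{\mathbf b}=\frac{\kappa_{\mathbf b}}{2^ff!}\,(I^f\mu+\epsilon_{\mathbf b}),\qquad|\epsilon_{\mathbf b}|\le\bigl(e^{C\delta f+C\delta^2}-1\bigr)I^f\mu^* .
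\end{equation}
Let $\Pi_g$ be the sum of the $\pi_{\mathbf b}$ over all words of far letters with product $g$. These sums converge in total variation, and \eqref{represent} holds.

\emph{Step 5: positivity.} For the empty word, \eqref{chain} gives $\pi_\emptyset\ge\frac12\mu-C_1I\mu$ when $\delta$ is small. For $f\ge1$ we have $I^f\mu^*\le2I^f\mu$. So for small $\delta$,
\begin{equation}\label{short}
\pi_{\mathbf b}\ge\frac{\kappa_{\mathbf b}}{2^{f+1}f!}\,I^f\mu\qquad(1\le f\le|W|).
\end{equation}
If $f>|W|$, two of the non-empty initial segments of $\mathbf b$ have the same product. Deleting the letters between their ends, and repeating this, we reach a subword $\mathbf b''$ with the same product and of length $f''$ with $1\le f''\le|W|$. Then
\[ |\pi_{\mathbf b}|\le\frac{C^f}{f!}\,\kappa_{\mathbf b}\,I^f\mu\le\frac{(CM)^f}{f!}\,\delta^2\,\kappa_{\mathbf b''}I^{f''}\mu . \]
There are at most $|W|^f$ words of length $f$. So the long words assigned to $\mathbf b''$ contribute at most $C\delta^2\kappa_{\mathbf b''}I^{f''}\mu$ in modulus. For small $\delta$ this is absorbed by \eqref{short}. Thus the non-empty words contribute a positive measure to each $\Pi_g$.
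\end{proof}

\subsection{Proof of the results}

\begin{proof}[Proof of Theorem \ref{general}]
For $d>0$, let $\fa_d$ be the set of $x_0\in\fa$ such that each $|\alpha(x_0)|$ is either $0$ or at least $d$. For $x_0\in\fa_d$, put $R_0=\{\alpha:\alpha(x_0)=0\}$ and $J(x)=(w(x_0+x)/w_0(x))^{1/2}$. Near $0$, the function $J$ is analytic, positive and $W_0$-invariant.

To a function $\varphi$ on $\fa$ we assign the equivariant family
\[ U_g(x)=J(x)\,\varphi\bigl(g(x_0+x)\bigr). \]
By \eqref{laplace}, $\cL\varphi$ corresponds to $HU$, where
\begin{align*}
V_b(x)&=\sum_{\alpha\in R_+,\ \sigma_\alpha=b}k_\alpha|\alpha|^2\Bigl(\frac1{\sinh^2\alpha(x_0+x)}-\frac{1_{R_0}(\alpha)}{\alpha(x)^2}\Bigr)\qquad(b\ne1),\\
V_1&=|\rho|^2-L_0\log J-\langle\nabla\log J,\nabla\log J\rangle-\sum_{b\ne1}V_b .
\end{align*}
On a complex ball whose radius depends only on $d$, the function $\nabla\log J$ is holomorphic and bounded uniformly in $x_0\in\fa_d$. So are the quotients $\sinh\alpha(x_0)/\sinh\alpha(x_0+x)$ for $\alpha\notin R_0$. For $\alpha\in R_0$, the derivative $\partial_\alpha\log J$ vanishes where $\alpha(x)=0$, so the same holds for $L_0\log J$ on a smaller ball.

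Thus (a) and (b) hold with $M=M(d)$. After enlarging $M$, the families belonging to all $\varphi=G_{iz}$ are holomorphic on $|x|<1/M$. Let $\delta(d)$ and $C_1(d)$ be given by Proposition \ref{local}.

We next show that finitely many $d$ suffice. Let $n$ be the rank of $R$. For a system of simple roots $\alpha^1,\dots,\alpha^n$, let $v^1,\dots,v^n$ be the dual basis of the span of $R$. Put
\[ d_0=1,\qquad d_{j+1}=\min\Bigl(d_j,\ \delta(d_j)\big/\bigl(1+{\textstyle\sum_i}|v^i|\bigr)\Bigr). \]
Given $x_1\in\fa$, choose the simple roots so that all $\alpha^i(x_1)\ge0$. One of the $n+1$ disjoint intervals $[d_{j+1},d_j)$, $0\le j\le n$, contains no $\alpha^i(x_1)$. Let $x$ be the sum of those $\alpha^i(x_1)v^i$ with $\alpha^i(x_1)<d_{j+1}$. Then $|x|\le\delta(d_j)$ and $x_0=x_1-x\in\fa_{d_j}$.

Put $c=8\max_{j\le n}C_1(d_j)$. Choose $0<r_0\le\min_{j\le n}\delta(d_j)^2$ with $e^{cr_0/2}\le2$, and put $t_0=\sqrt{r_0}$. Let $\widetilde\Pi_g=e^{cI/2}\Pi_g$, where the $\Pi_g$ belong to the above $x_0$ and $x$. These measures are positive on $r\le r_0$. For $g\ne1$ this is clear, and
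\[ \widetilde\Pi_1\ge\tfrac12\mu+\tfrac c4\,I\mu-C_1e^{cr_0/2}I\mu\ge0 . \]

For $\varphi=G_{iz}$ we have $HU=-\langle z,z\rangle U$. Moreover, $e^{cI/2}\cR_\lambda(\cdot,\zeta)=\cR_\lambda(\cdot,\zeta+c)$. So for continuous $F$ supported in $[0,r_0]$, \eqref{represent} gives
\[ J(x)G_{iz}(x_1)\int F(r)\,\cR_\lambda\bigl(r,c-\langle z,z\rangle\bigr)dr=\sum_{g\in W}\int F(r)J(y)\,G_{iz}\bigl(g(x_0+y)\bigr)\,d\widetilde\Pi_g(y,r). \]
For $(y,r)\in Y$, the point $g(x_0+y)$ lies within $\sqrt{2r}$ of $Wx_1$. Let $F\ge0$ run through an approximate identity at $r=t^2/2$. Lemma \ref{limit} then yields \eqref{bessel} at $x_1$, together with the support condition and uniqueness.

Finally, suppose that the statement holds with some index $\lambda'>-1$. Choose a real linear combination $\varphi$ of functions $\cosh\langle\mu,y\rangle-1$, $\mu\in P$, with $\varphi(y)=|y|^2+O(|y|^4)$. It lies in the span of the $G_z$, and $\cL\varphi(0)=4(\lambda+1)$. Applying the formula at $x=0$ to $1$ and to $\varphi$ gives
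\[ \widetilde\sigma_{0,t}(\fa)=1+O(t^2),\qquad\int\varphi\,d\widetilde\sigma_{0,t}=\frac{\lambda+1}{\lambda'+1}\,t^2+O(t^4). \]
On the support we have $\varphi\le t^2+O(t^4)$. Hence $\lambda'\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
By \eqref{LT}, $\cR_{m(\lambda+1)-1}(\cdot,\zeta)$ is the $m$-fold convolution power of $\cR_\lambda(\cdot,\zeta/m)$. So $j_{m(\lambda+1)-1}(t\,\cdot)$ is a probability average of products $\prod_{i=1}^mj_\lambda(t_i\,\cdot)$ with $\sum_it_i^2=t^2/m$. Here $t_i\le t_0$ and $\sum_it_i\le t$. The measures $\widetilde\sigma_{x,t}$ depend weakly continuously on $(x,t)$ by Lemma \ref{limit}. We may therefore apply \eqref{bessel} $m$ times and average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $\cL'$ be obtained from \eqref{laplace} by replacing $\sinh$ by $\sin$, also in $w$, and $|\rho|^2$ by $-|\rho|^2$. Then $\varphi=E(i\,\cdot)$ satisfies $\cL'\varphi=-|z|^2\varphi$. Both $\varphi$ and the coefficients of $\cL'$ are periodic under the lattice generated by the vectors $2\pi\alpha/|\alpha|^2$.

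For $x_0\in\fa$, put $R_0=\{\alpha:\alpha(x_0)\in\pi\mathbb Z\}$. Then $W_0$ fixes $x_0$ modulo this lattice. Define $J$, $U$ and $V_b$ as in the proof of Theorem \ref{general}, with the same replacements. By periodicity, $U$ is equivariant, and (a) and (b) hold with some $M=M(x_0)$.

Finitely many of the balls of radius $\delta(x_0)$ about the points $x_0$ cover $\fa$ modulo the lattice. With $c$ and $t_0$ chosen for this finite family, the construction of the measures goes through unchanged. Their masses are bounded because $E=1$ is admitted. Passing to a weakly convergent subsequence of the approximations gives $\sigma'_{x,t}$.
\end{proof}

\end{document}
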